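\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
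\newcommand{\Ent}{\operatorname{Ent}}
\allowdisplaybreaks

\title{Exponential Ergodicity is Equivalent to Short-Range Gibbsianness for Interacting Jump Processes on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider particles indexed by the integers, each with finitely many states, that jump at strictly positive, translation-invariant rates of finite range. Their trajectories form a Markov random field but their states in general do not, and it is an old question whether the stationary distribution is at least a Gibbs measure. We prove that it is a Gibbs measure with an exponentially decaying potential whenever the system is exponentially ergodic. No reversibility, monotonicity or weak coupling is assumed. Conversely, a stationary distribution that is Gibbs for a potential with finite first moment forces exponential ergodicity. Two examples mark the limits of the result: a non-ergodic system on the line with no Gibbsian stationary distribution, and an exponentially ergodic system on a regular tree whose stationary distribution is not Gibbs. The proof uses the Markov property on path space to control the past of the system conditionally on an arbitrary present configuration.
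\end{abstract}

\section{Introduction}

An interacting particle system (IPS) of pure jump type consists of particles that sit at the vertices of a graph and change state at rates determined by the particles nearby. Ganguly and Ramanan \cite{GR22} proved that this locality leaves an exact trace on path space: the trajectories form a second-order Markov random field (MRF) whenever the initial data do. The states at a single time have no such property. Conditioning on them can create dependence over arbitrarily long distances, transmitted through the unobserved past \cite{EFHR02,EEIK12}. The most one can ask of their law $\mu$ is an approximate MRF property, namely that
\begin{equation}\label{intro:ql}
\mu(y_0\mid y_{\Delta\setminus\{0\}})\longrightarrow \gamma(y)>0\quad\text{uniformly in }y
\end{equation}
as the finite set $\Delta$ exhausts the graph. This is the property that characterizes Gibbs measures \cite{Koz74}.

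The case of greatest interest is that of a stationary distribution. Liggett \cite[Chapter IV, Section 7]{Lig85} asked whether strictly positive, translation-invariant local rates force it to be Gibbs. Lebowitz and Schonmann \cite{LS88} argued that one should not expect this without detailed balance; see also \cite[Section 4.5]{EFS93}. The classical positive answers concern reversible systems and systems with high noise \cite{LMS90,MV93}, while the counterexamples in \cite{LS88,FT03} have vanishing rates. For irreversible systems the existence of a Gibbsian stationary distribution is therefore usually a hypothesis, as in \cite{Kun84,JK22}.

This article gives a necessary and sufficient condition in one dimension. Theorem \ref{thm:main} states that an IPS on $\Z$ with positive rates has a stationary distribution that is Gibbs for a short-range potential if and only if it is exponentially ergodic. The potential can then be chosen to decay exponentially. Moreover, from any initial law, the conditional probabilities of the state converge exponentially fast to the stationary ones, uniformly in the conditioning. The theorem applies, for instance, to the contact process with spontaneous infection at all values of its parameters. Some hypothesis is needed even for \eqref{intro:ql}: in Example \ref{ex:gacs} we modify the non-ergodic system of G\'acs \cite{Gac01} so that it has no Gibbsian stationary distribution at all.

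The question also bears on the local-field equations that motivated \cite{GR22}. The Markovian versions of these equations treat the state as if it were a second-order MRF, and their equilibria correspond to stationary distributions with that property \cite{Gan22,HR24}. Our theorem shows that on the $2$-regular tree the stationary state of an exponentially ergodic system is an MRF of order $m$ up to an error exponentially small in $m$. Example \ref{ex:tree} shows that on the $4$-regular tree this error need not tend to zero.

The closest earlier results are of three kinds. First, weak mixing implies strong mixing for two-dimensional Gibbs fields \cite{MOS94}; see also \cite{Ale98}. Our theorem is a dynamical analogue, with time as the second dimension. It does not follow from that result, because ergodicity controls only the influence of the past, whereas weak mixing concerns all sides of a space-time box. Second, B\'erard \cite{Ber23} constructed a coupling from the past for exponentially ergodic probabilistic cellular automata on $\Z$. The coupling in Section \ref{sec:coupling} is in the spirit of his construction. Third, the passage from a Gibbs property to exponential ergodicity is known for reversible systems on $\Z$ \cite{HS89,Zeg90} and for systems with a stationary product measure \cite{MT26}. Our proof of that direction uses standard entropy methods. The main contribution is the opposite direction.

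The difficulty is that \eqref{intro:ql} must hold for every $y$, including configurations whose probability is far smaller than the error in the ergodic theorem. We therefore study the logarithm of the transition probability to $y$. A concentration argument shows that its oscillation over a long interval soon becomes sublinear in the length of the interval. This estimate has two consequences. Together with a coupling, it shows that the influence of one initial coordinate decays like $e^{-ct}$. Together with the path space MRF property, it shows that the correlation length at time $t$ is at most $e^{o(t)}$. The gap between these scales makes the nonlinear equation satisfied by the logarithm perturbative at large times.

Section \ref{sec:nota} fixes notation. Section \ref{sec:model} contains the model, the main theorem and the two counterexamples. In Section \ref{sec:quant} we derive the Gibbs property, assuming two estimates on the loss of memory that are proved in Section \ref{sec:memory}. Appendix \ref{ap:converse} proves the converse, and Appendix \ref{ap:common} proves a lemma used in Example \ref{ex:gacs}.

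\section{Preliminaries and Notation}\label{sec:nota}

The letters $C$ and $c$ denote positive constants that depend only on the rates and may change from line to line. An interval of sites is a finite set of consecutive integers.

\medskip\noindent
\textbf{Configuration Notation:} Let $\X$ be a finite set with a distinguished element $0$. For a configuration $x$, we write $x_A$ for its restriction to $A$ and $x^{v,j}$ for the result of putting the site $v$ in state $j$. For a function $f$ of the configuration, set
\[
\nabla_{v,j}f(x):=f(x^{v,j})-f(x),\qquad \Lip f:=\sup_{v,j}\|\nabla_{v,j}f\|_\infty .
\]
Let $\osc_A f$ be the supremum of $f(x)-f(x')$ over pairs that agree off $A$. We also set $\psi(a):=e^a-1-a$.

\medskip\noindent
\textbf{Measure Notation:} Total variation distance is normalized to be at most one. We abbreviate $\mu(\{x:x_A=y_A\})$ to $\mu(y_A)$.

\medskip\noindent
\textbf{Gibbs Measures:} A potential is a translation-invariant family of functions $\Phi_A:\X^A\to\R$, indexed by the finite sets $A\subset\Z$. It is \emph{short-range} if
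\[
\sum_{A:\,\min A=0}\diam(A)\,\|\Phi_A\|_\infty<\infty ,
\]
and \emph{exponentially decaying} if this holds with $e^{c\diam(A)}$ in place of $\diam(A)$. Gibbs measures are defined as in \cite{Geo11}. We call $\mu$ \emph{quasilocal with kernel $\gamma$} if $\gamma$ is a positive continuous function and $\mu(y_v\mid y_{\Z\setminus\{v\}})=\gamma(y_{v+\cdot})$ a.s.\ for every $v$. This implies \eqref{intro:ql}. Every Gibbs measure of an absolutely summable potential is quasilocal.

\section{Model Description and Main Results}\label{sec:model}

\subsection{Model Description and Assumptions}

We consider the IPS $X$ on $\X^\Z$ with generator $Lf=\sum_{v,j}r^v_j\,\nabla_{v,j}f$ and semigroup $(P_t)$. The following assumption is in force throughout.

\begin{assumption}\label{as:rates}
The rates $r^v_j$ are translation invariant. There are an integer $R\ge1$ and a constant $\kappa\ge1$ such that $r^v_j(x)$ depends only on $x_{[v-R,v+R]}$ and $1/\kappa\le r^v_j\le\kappa$.
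\end{assumption}

We construct $X$ from independent unit-intensity Poisson processes on $\R_+\times[0,\kappa]\times\X$, one for each site, whose points we call \emph{updates}. An update $(t,a,j)$ at $v$ puts $v$ in state $j$ if $a\le r^v_j(X(t-))$. If $a\le1/\kappa$, it does so whatever the configuration, and we call it a \emph{reset}. For an interval $\Lambda$, the \emph{$\Lambda$-system} is the finite chain obtained by freezing all sites outside $\Lambda$ in state $0$. Its transition probabilities are denoted by $p^\Lambda_t(x,y)$.

Influence travels at finite speed, in the following sense. The \emph{front} issuing from $(-\infty,0]$ is the process $\sigma$ that starts at $0$ and jumps to a site of $(\sigma,\sigma+R]$ whenever an update occurs there. Two copies with the same initial states and updates on $(0,\infty)$ agree on $(\sigma(t),\infty)$ up to time $t$, whatever happens on $(-\infty,0]$. Fronts issuing from other sets, or moving to the left, are defined likewise. Since $\sigma(t)$ is at most $R$ times a Poisson variable of mean $Ct$,
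\begin{equation}\label{eq:front}
\E\,\sigma(t)\le Ct\qquad\text{and}\qquad \E\, e^{\theta\sigma(t)}\le e^{C_\theta t}\quad\text{for every }\theta>0 .
\end{equation}

\begin{definition}
Let
\[
\rho(t):=\sup_{I}\ \sup_{x,x'}\ \frac1{|I|}\,\big\|\PP_x(X_I(t)\in\cdot)-\PP_{x'}(X_I(t)\in\cdot)\big\|_{\rm TV},
\]
where $I$ ranges over intervals. The IPS is \emph{exponentially ergodic} if $\rho(t)\le Ce^{-ct}$.
\end{definition}

\subsection{Main Result and Counterexamples}

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:rates}, the following are equivalent.
\begin{enumerate}[(a)]
\item $t^k\rho(t)\to0$ as $t\to\infty$, for every $k$.
\item The IPS is exponentially ergodic.
\item Some stationary distribution is a Gibbs measure for a short-range potential.
\item There is a unique stationary distribution $\mu$, and it is a Gibbs measure for an exponentially decaying potential.
\end{enumerate}
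If they hold and $\gamma$ is the kernel of $\mu$, then for every initial law $\nu$, every $t>0$ and $m\ge1$, every finite $\Delta\supseteq(-m,m)\cap\Z$ and every $y$,
\begin{equation}\label{eq:uniform}
\big|(\nu P_t)(y_0\mid y_{\Delta\setminus\{0\}})-\gamma(y)\big|\le C\big(e^{-ct}+e^{-cm}\big).
\end{equation}
\end{theorem}

The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are immediate. In Section \ref{sec:mainpf} we show that (a) implies (b), (d) and \eqref{eq:uniform}. Appendix \ref{ap:converse} shows that (c) implies (a).

As an illustration, take a finite-range contact process with arbitrary infection rates, and add spontaneous infections at any rate $\eps>0$. Two copies can differ at a site at time $t$ only if the dual process survives for time $t$ without meeting a spontaneous infection. Hence $\rho(t)\le e^{-\eps t}$, and (d) holds. The same argument covers the noisy voter model.

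We now give the two counterexamples. The first shows that positivity of the rates alone does not suffice, even in one dimension and even if long-range potentials are allowed.

\begin{example}\label{ex:gacs}
\emph{There is an IPS satisfying Assumption \ref{as:rates} that has no quasilocal stationary distribution.}

\smallskip
We use the continuous-time non-ergodicity theorem of G\'acs \cite{Gac01}. It provides rates $r$ satisfying Assumption \ref{as:rates}, a map $F:\X\to\{0,1\}$, and for each $s\in\{0,1\}$ an initial configuration from which $\PP(F(X_v(t))=s)\ge2/3$ for all $v$ and $t$.

Add a new state $*$, and let $\pi$ send $*$ to $0$ and fix $\X$. Put $\eps:=1/(2\kappa)$, let $B$ be large, and define an IPS $Y$ as follows. In the configuration $x$, the site $v$ jumps to each $j\in\X\setminus\{0\}$ at rate $r^v_j(\pi x)$. If $x_v\ne*$, it jumps to $*$ at rate $\eps$ and to $0$ at rate $r^v_0(\pi x)-\eps$. If $x_v=*$, it jumps to $0$ at rate $B-\sum_{j\ne0}r^v_j(\pi x)$. All rates are positive, and $\pi Y$ is G\'acs's system. The indicators of $\{Y_v=*\}$ are autonomous, independent two-state chains with rates $\eps$ and $B$. Averaging over space and time gives translation-invariant stationary distributions $\nu_0,\nu_1$ of $Y$ with $\nu_s(F(\pi x_0)=s)\ge2/3$. We claim that for large $B$,
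\begin{equation}\label{eq:erased}
\nu_s\big(F(\pi x_0)=s\ \big|\ x_v=*\text{ for }0<|v|\le m\big)\ge 0.6\qquad\text{for all } m .
\end{equation}

Run $Y$ in its stationary regime, and condition on this pattern at time $0$. Put $b:=B+\eps$. At time $-t$, the conditioning multiplies the rate into $*$ at each site with $0<|v|\le m$ by
\[
h(t):=\frac{\eps+Be^{-bt}}{\eps(1-e^{-bt})},
\]
and divides the rates out of $*$ by $h(t)$. Such a site is then in state $*$ with probability $(\eps+Be^{-bt})/b$. So the expected total change in the rates of $\pi Y$ at that site is at most $(B+|\X|\kappa)e^{-bt}$. Let $f$ be the indicator of $\{F(x_0)=s\}$, and let $P_t$ be the semigroup of $\pi Y$. By \eqref{eq:front}, $\sum_{v\ne0}\osc_{\{v\}}P_tf\le Ct$. We now integrate the time derivative of the conditional expectation of $P_tf(\pi Y(-t))$. As $t\to\infty$ this expectation tends to $\nu_s(f\circ\pi)$, because the conditional density of $Y(-t)$ with respect to $\nu_s$ tends uniformly to one. Thus the conditioning changes the expectation of $f(\pi Y(0))$ by at most $C\int_0^\infty(B+|\X|\kappa)\,te^{-bt}dt\le C/B$. This proves \eqref{eq:erased}.

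If some stationary distribution of $Y$ were quasilocal, then by Lemma \ref{lem:common} both $\nu_0$ and $\nu_1$ would be quasilocal with its kernel. The left-hand sides of \eqref{eq:erased} for $s=0$ and $s=1$ would then have a sum tending to one as $m\to\infty$, which is a contradiction.
\end{example}

The second example shows that the geometry of the line matters. The definitions extend in the obvious way to Cayley graphs, with finite sets in place of intervals. The mechanism is a hidden gauge symmetry, as in the filtering example of \cite{RH15}.

\begin{example}\label{ex:tree}
\emph{On the $4$-regular tree, viewed as the Cayley graph of a free group, there is an exponentially ergodic IPS with positive, translation-invariant nearest-neighbor rates whose stationary distribution is not quasilocal.}

\smallskip
Each vertex $v$ carries a spin $s_v\in\{-1,0,1\}$ and a sign $\tau_e$ for each of its two outgoing edges. Fix a small $\delta>0$. At rate $1$, each $\tau_e$ is refreshed to the product of the spins at the ends of $e$, or to a fair sign if that product is zero. A nonzero spin becomes zero at rate $\delta$, and a zero spin becomes a fair sign at rate $1/\delta$. At rate $\delta^2$, the whole state of a vertex is resampled uniformly. The spins evolve independently, and each $\tau_e$ is determined by their recent past, so the IPS is exponentially ergodic. Its stationary law is invariant under the gauge maps, which flip one spin together with the signs of the four adjacent edges.

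In the stationary regime, condition on the spins at time $0$ being nonzero at the root $o$ and at depth $m$, and zero at all depths in between. The spin trajectories remain independent. Let $\xi_v$ be the most recent nonzero value of $s_v$. The final zero periods last a time of order $\delta$, while earlier changes occur at a rate of order $\delta$. Hence $\tau_{uv}=\xi_u\xi_v$ except with a probability at most $\eta$, where $\eta\to0$ as $\delta\to0$, uniformly in $m$.

Put $\hat\xi_v:=s_v$ at depth $m$. At smaller depths, let $\hat\xi_v$ be the majority of $\tau_{vw}\hat\xi_w$ over three children $w$. The probabilities $p_k$ that $\hat\xi_v\ne\xi_v$ at height $k$ satisfy $p_0=0$ and $p_{k+1}\le3\eta+3p_k^2$. So $\hat\xi_o=s_o$ with probability at least $0.9$ when $\delta$ is small. This event is gauge invariant, and the gauge maps act transitively on the edge signs of the ball. It therefore has the same probability given that all these signs equal $1$. Under that conditioning $s_o$ is symmetric, and $\hat\xi_o$ is a function of the spins at depth $m$. These spins thus shift the conditional law of $s_o$ by an amount that does not vanish as $m\to\infty$, although the configuration in between is fixed. This rules out quasilocality.
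\end{example}

\section{A Quantitative Form of the Main Result}\label{sec:quant}

In this section and the next we assume condition (a) of Theorem \ref{thm:main}.

\subsection{Statement of the Quantitative Result}

For a finite set $\Delta\ni0$ and $x,y\in\X^\Z$, define
\[
u_t(x,y):=\log\PP_x\big(X_\Delta(t)=y_\Delta\big).
\]
Constants do not depend on $\Delta$ unless we say so. On functions of $(x,y)$, the operators $\nabla_{v,j}$, $L$ and $P_t$ act on $x$. For an integer $m\ge0$, let $\var_{v,m}f$ be the supremum of $f(x,y)-f(x',y')$ over pairs with $(x_w,y_w)=(x'_w,y'_w)$ whenever $|w-v|<m$. Set
\[
V_f(m):=\sup_{v,j}\ \var_{v,m}\nabla_{v,j}f .
\]
Since $\nabla_{v,j}f$ vanishes when $x_v=j$, we have $\Lip f\le V_f(0)\le2\Lip f$.

\begin{proposition}\label{prop:quant}
There is $t_0<\infty$ such that $V_{u_t}(m)\le Ce^{-c(t+m)}$ for all $t\ge t_0$ and $m\ge0$.
\end{proposition}

The proof is given in Section \ref{sec:boot}. It starts from separate bounds in $m$ and in $t$. The bound in $m$ is Proposition \ref{prop:slab}. The bound in $t$ is the following result, proved in Section \ref{sec:ratiopf}.

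\begin{proposition}\label{prop:ratio}
For every nonzero local function $h\ge0$ and every $t\ge1$, $\Lip(\log P_th)\le Ce^{-ct}$.
\end{proposition}

\subsection{Reference Processes and Conditioned Trajectories}\label{sec:ref}

Call a Markov chain on $\X^\Lambda$ \emph{admissible} if one site jumps at a time, with rates of range $R$ that lie in $[1/\kappa,\kappa]$. The rates may depend on the site and on time. Let $\widehat\PP$ be the law of the reference process, in which the sites are independent, start uniformly, and jump to each other state at rate one. Let $N_v(W)$ be the number of jumps of $X_v$ during the time interval $W$. As in \cite[Section 4]{GR22}, given the initial configuration, an admissible chain on $[0,t]$ has density $\prod_vg_v$ with respect to the reference process, where
\[
g_v:=\prod_{s\le t:\,X_v(s)\ne X_v(s-)}r^v_{X_v(s)}(s,X(s-))\ \exp\Big(-\int_0^t\sum_{j\ne X_v(s)}\big(r^v_j(s,X(s))-1\big)\,ds\Big).
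\]
The factor $g_v$ depends only on the trajectories within distance $R$ of $v$. A time interval $W$ contributes at most $C(|W|+N_v(W))$ to $|\log g_v|$.

A \emph{bridge} of the chain is a probability measure of the form
\begin{equation}\label{eq:bridge}
d\QQ\ \propto\ \prod_{v\in\Lambda}a_v(X_v(0))\,b_v(X_v(t))\,g_v\ d\widehat\PP ,
\end{equation}
where the weights $a_v,b_v$ are nonnegative and not identically zero. Thus any initial or final value may be either prescribed or left free. Our first lemma says that no conditioning of this kind makes a site jump often.

\begin{lemma}\label{lem:jumps}
Let $\QQ$ be a bridge, and let $W\subseteq[0,t]$ be an interval with $|W|\ge1$. Then $\E^\QQ N_v(W)\le C|W|$, and for $v>k$,
\[
\E^\QQ\big[N_v(W)\mid X_w,\ w\le k\big]\le C|W|+2^{-(v-k)/R}\max_{k-R<w\le k}N_w(W).
\]
\end{lemma}

\begin{proof}
Write $N:=N_v(W)$ and $\Sigma:=\sum_{0<|w-v|\le R}N_w(W)$, and suppose first that $|W|\le2$. Condition on all other trajectories, and on $X_v$ outside the interior of $W$. With respect to the reference trajectory on $W$ with the same endpoints, the conditional law has a density proportional to $e^H$, where $|H|\le C_0(1+N+\Sigma)$. Under that reference law, every exponential moment of $N$ is bounded. Hence the conditional expectation of $e^{\theta N}$ is at most $C_\theta e^{2C_0\Sigma}$ for every $\theta>0$. Jensen's inequality with $\theta=8RC_0$ gives
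\[
\E^\QQ[N\mid X_w,\ w\ne v]\le C|W|+\Sigma/(4R).
\]
This extends to longer $W$ by subdivision.

Since $\Sigma$ has at most $2R$ terms, taking expectations and maximizing over $v$ gives the first claim. For the second, let $M$ be the maximum in the statement. Let $D$ be the largest amount by which the conditional expectation exceeds $2C|W|+2^{-(v-k)/R}M$ at a site $v>k$. The last display gives $D\le\max(D,0)/2$, so $D\le0$.
\end{proof}

\begin{corollary}\label{cor:cut}
There is a constant $K\ge1$ such that the following hold for $t\ge1$.
\begin{enumerate}[(i)]
\item Changing one coordinate of $x$ or of $y$ changes $\log p^\Lambda_t(x,y)$ by at most $K$.
\item If the rates of two admissible chains differ at no more than $4R$ sites, then their transition probabilities over $[0,t]$ differ by a factor of at most $e^{Kt}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), the Chapman--Kolmogorov equation allows us to take $t=1$. Integrate the factors $g_w$, $|w-v|\le R$, over the reference trajectory at $v$ with prescribed endpoints. Whatever the endpoints, the result lies between $e^{-C(1+\Sigma)}$ and $e^{C(1+\Sigma)}$, with $\Sigma$ as above. So the ratio of the new transition probability to the old one is at least $\E^\QQ e^{-2C(1+\Sigma)}$, where $\QQ$ is the old bridge. For (ii), the ratio is the expectation under a bridge of $\prod g'_v/g_v$, taken over the modified sites. In both cases Jensen's inequality and Lemma \ref{lem:jumps} give the lower bound, and the upper bound follows by symmetry.
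\end{proof}

By part (i), $\log p^I_t(\cdot,y)$ oscillates by at most $K|I|$. Ergodicity improves this to a sublinear bound, however unlikely $y$ may be.

\begin{lemma}\label{lem:flat}
If $I$ is an interval of $n$ sites and $t\ge\sqrt n$, then $\osc_I\log p^I_t(\cdot,y)\le Cn^{0.85}$ for all $y$. Moreover, $\osc_I\log P_th\le Cn^{0.85}$ for every nonzero local $h\ge0$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $f_t:=\log p^I_t(\cdot,y)$ and $M_t:=\max f_t$. The maximum of $f_t$ is nonincreasing in $t$ and its minimum is nondecreasing. Hence $M_t$ decreases by at most $Kn$ on $[1,\infty)$. Put $s:=n^{1/20}$. There is then a time $\tau\in[1,\sqrt n-s]$ with $M_\tau-M_{\tau+s}\le 2Ks\sqrt n$.

Let $x$ maximize $f_{\tau+s}$, write $f:=f_\tau$, and let $X$ be the $I$-system. Since $f\le M_\tau$, for $0<\theta\le1$ we have
\begin{equation}\label{eq:flat1}
\E_xe^{\theta(f(X(s))-M_\tau)}\ge\E_xe^{f(X(s))-M_\tau}=e^{M_{\tau+s}-M_\tau}\ge e^{-2Ks\sqrt n}.
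\end{equation}
By Corollary \ref{cor:cut}(i) and \eqref{eq:front}, the Doob martingale of $f(X(s))$ has jumps of size at most $Cs$. They occur at total rate at most $Cn$. The associated exponential martingale therefore gives
\[
\log\E_xe^{\theta(f(X(s))-\E_xf(X(s)))}\le C\theta^2ns^3\qquad\text{for }\theta\le1/s .
\]
Combining this with \eqref{eq:flat1} for $\theta=n^{-1/4}/s$, we get $\E_xf(X(s))\ge M_\tau-Cs^2n^{3/4}$.

Now remove $\lceil\sqrt n\rceil$ sites from each end of $I$. On the remaining sites, the laws of $X(s)$ started from $x$ and from any $x'$ differ by at most $n\rho(s)+Ce^{-\sqrt n}$, by \eqref{eq:front}. This is $o(1/n)$ by condition (a). Since $\Lip f\le K$, it follows that $|\E_{x'}f(X(s))-\E_xf(X(s))|\le C\sqrt n$. By Jensen's inequality,
\[
f_{\tau+s}(x')\ge\E_{x'}f(X(s))\ge M_\tau-Cn^{0.85}\qquad\text{for every }x',
\]
which proves the first claim.

For the second, take a large interval $\Lambda\supset I$. Modify the $\Lambda$-system so that sites read the state $0$ across the two bonds that bound $I$. Then $X_I$ becomes an independent copy of the $I$-system. By Corollary \ref{cor:cut}(ii) and the first claim, $\osc_I\log p^\Lambda_{\sqrt n}(\cdot,y)\le Cn^{0.85}$. This bound is preserved by nonnegative linear combinations of the functions $p^\Lambda_{\sqrt n}(\cdot,y)$. It therefore extends to later times and to $h$, and we can let $\Lambda\uparrow\Z$.
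\end{proof}

\subsection{Spatial Mixing of Conditioned Trajectories}

By \eqref{eq:bridge}, the trajectories under a bridge form an MRF of order $2R$. In one dimension this is a Markov chain in the spatial variable. Its obvious minorization constant is $e^{-Ct}$, which is too small for our purposes. Lemma \ref{lem:flat} yields a subexponential one. For $j\in\X$, put
\[
\ell^j_t(x,y):=u_t(x,y^{0,j})-u_t(x,y).
\]

\begin{proposition}\label{prop:slab}
Let $\xi(t):=\exp(t^{0.9})$. For all large $t$, all $m\ge0$ and all $j$, both $V_{u_t}(m)$ and $\var_{0,m}\ell^j_t$ are at most $Ce^{-m/\xi(t)}$.
\end{proposition}

\begin{proof}
We show that if two bridges of a $\Lambda$-system have the same weights on $(v-m,v+m)\subset\Lambda$, then their laws of $X_v$ differ by at most $Ce^{-m/\xi(t)}$ in total variation. To deduce the proposition, prescribe $x$ and $y_\Delta$, but leave $X_v(0)$ or $X_0(t)$ free. The finite-volume versions of $\nabla_{v,j}u_t$ and $\ell^j_t$ are logarithms of ratios of probabilities for the free variable. These probabilities are at least $e^{-K}/|\X|$ by Corollary \ref{cor:cut}(i), so the bounds follow on letting $\Lambda\uparrow\Z$.

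We can change the weights on one side at a time, and the two sides are treated alike. So suppose that the weights differ only on $(-\infty,v-m]$.

\medskip\noindent
\textbf{Step 1: A Markov chain with a drift condition.}
Put $n:=\lceil t^{1.01}\rceil$ and $D:=\sqrt n$. Inside $(v-m,v)$, place as many consecutive intervals $S_1,Z_1,S_2,\dots,S_k$ as possible, with $|S_i|=2R$ and $|Z_i|=n$. No factor $g_w$ involves sites on both sides of some $S_i$. Hence the trajectories $\zeta_i:=X_{S_i}$, followed by $X_v$, form a Markov chain. Its transition kernels $\Pi_i$ involve only the weights to the right of $S_i$, so they are the same for the two bridges.

Let $\cN(\zeta_i):=\sum_{w\in S_i}\big(N_w([0,t])/t+N_w([t-D,t])/D\big)$. By Lemma \ref{lem:jumps}, there is a constant $C_1$ such that, for large $t$ and under both bridges,
\begin{equation}\label{eq:drift}
\E\,\cN(\zeta_1)\le C_1,\qquad \Pi_i\cN\le C_1+\cN/2 .
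\end{equation}

\medskip\noindent
\textbf{Step 2: A subexponential minorization.}
We can write $\Pi_i(\zeta,d\zeta')\propto H_i(\zeta,\zeta')\,\lambda_i(d\zeta')$, where the measure $\lambda_i$ does not depend on $\zeta$ and
\[
H_i(\zeta,\zeta'):=\E^{\zeta,\zeta'}\big[G\,G'\,b(X_{Z_i}(t))\big].
\]
Here $\E^{\zeta,\zeta'}$ refers to the admissible chain on $Z_i$ with boundary trajectories $\zeta,\zeta'$ and with the product initial law given by the weights $a_w$. The function $b$ is $\prod_{w\in Z_i}b_w$. The factors $G$ and $G'$ are the products of $g_w$ over the $R$ sites of $S_i$ and of $S_{i+1}$ nearest to $Z_i$. Assume that $\cN(\zeta)$ and $\cN(\zeta')$ are at most $10C_1$.

The period $[t-D,t]$ contributes a factor between $e^{-CD}$ and $e^{CD}$ to $GG'$. By Corollary \ref{cor:cut}(ii), freezing the boundary in state $0$ during this period costs another such factor. By Lemma \ref{lem:flat}, the conditional expectation of $b(X_{Z_i}(t))$ given $X_{Z_i}(t-D)$ is then constant up to a factor $\exp(Cn^{0.85})$.

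It remains to consider $\E^{\zeta,\zeta'}[G_0G_0']$, where $G_0$ and $G_0'$ are the contributions of $[0,t-D]$. Each lies between $e^{-Ct}$ and $e^{Ct}$. Cut $Z_i$ at its middle bond into two independent systems, keeping the same updates. This changes $G_0$ or $G_0'$ only if a front travels a distance $n/3$ in time $t$, which has probability at most $e^{-n/4}$. Since $n/t\to\infty$, the expectation is within a factor $2$ of a product of a function of $\zeta$ and a function of $\zeta'$.

Altogether, as $Cn^{0.85}\le t^{0.87}$ for large $t$, the function $H_i$ is within a factor $\exp(t^{0.87})$ of such a product. If $\cN(\zeta)\le8C_1$, then \eqref{eq:drift} shows that $\Pi_i(\zeta,\cdot)$ gives mass at least $1/2$ to $\{\cN\le10C_1\}$. Consequently there is a probability measure $\nu_i$ such that
\begin{equation}\label{eq:minor}
\Pi_i(\zeta,\cdot)\ge\theta\,\nu_i\quad\text{whenever }\cN(\zeta)\le8C_1,\qquad\text{where }\theta:=\tfrac12\exp(-2t^{0.87}).
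\end{equation}

\medskip\noindent
\textbf{Step 3: Contraction.}
We follow the proof of Harris's theorem in \cite{HM11}. Couple the two chains maximally at each step. Let $S$ be the sum of their values of $\cN$. Let $d:=2+\theta S/(2C_1)$ if they differ, and $d:=0$ otherwise. If $S\le8C_1$, then by \eqref{eq:drift} and \eqref{eq:minor} the next value of $d$ has mean at most $2-\theta+\theta S/(4C_1)$. If $S>8C_1$, it has mean at most $2+3\theta S/(8C_1)$. In both cases the mean is at most $(1-\theta/4)d$. The two laws of $\zeta_k$ therefore differ by at most $C(1-\theta/4)^k$. Since $k\ge m/(2n)-2$ and $8n/\theta\le\xi(t)$ for large $t$, the proof is complete.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quant}}\label{sec:boot}

The backward equation for $e^{u_t}$ reads
\begin{equation}\label{eq:HJ}
\partial_tu_t=\sum_{w,j}r^w_j\big(e^{\nabla_{w,j}u_t}-1\big)=Lu_t+\cQ(u_t),\qquad \cQ(u):=\sum_{w,j}r^w_j\,\psi(\nabla_{w,j}u).
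\end{equation}
We need an estimate for each of the two terms. The first is proved in Section \ref{sec:linearpf}.

\begin{lemma}\label{lem:linear}
There are $C_2\ge1$ and $\lambda,\beta_*>0$ with the following property. Let $\omega$ be a positive sequence with $\omega(m)\le e^{\beta_*}\omega(m+1)$ for all $m$. If $f$ is continuous and $V_f\le\omega$, then $V_{P_tf}\le C_2e^{-\lambda t}\omega$ for all $t\ge0$.
\end{lemma}

\begin{lemma}\label{lem:nonlinear}
If $0<\eps,\beta\le1$ and $V_u(m)\le\eps e^{-\beta m}$ for all $m$, then
\[
V_{\cQ(u)}(m)\le C\eps^2(m+1/\beta)e^{-\beta m}.
\]
\end{lemma}

\begin{proof}
It suffices to consider gradients at the origin. Let $\partial_1$ be the difference produced by changing $x_0$. For $m\ge1$, let $\partial_2$ be the difference produced by changing $(x,y)$ off $(-m,m)$. Fix $w$ and $j$, and put $k:=|w|$. We claim that both $\phi=\nabla_{w,j}u/\eps$ and $\phi=r^w_j$ satisfy
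\[
|\phi|\le C,\quad |\partial_1\phi|\le Ce^{-\beta k},\quad|\partial_2\phi|\le Ce^{-\beta\max(m-k,0)},\quad|\partial_1\partial_2\phi|\le Ce^{-\beta\max(k,m)} .
\]
For the rates this holds because their range is finite. For $\nabla_{w,j}u/\eps$, the first three bounds follow directly from the hypothesis. The last follows from the second if $k\ge m$, and from the third if $k=0$. If $0<k<m$, it follows by commuting $\nabla_{w,j}$ with $\partial_1\partial_2$.

On bounded sets, the first and second derivatives of $(r,p)\mapsto r\psi(\eps p)$ are $O(\eps^2)$. Interpolate the arguments bilinearly between the four configurations, and integrate the mixed derivative. This gives
\[
\big|\partial_1\partial_2\big(r^w_j\,\psi(\nabla_{w,j}u)\big)\big|\le C\eps^2e^{-\beta\max(k,m)} .
\]
Summing over $w$ and $j$ proves the lemma for $m\ge1$. For $m=0$, use $|\partial_1\cQ(u)|\le C\eps^2\sum_we^{-\beta|w|}$.
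\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quant}]
Let $t_0$ be large. The geometric mean of the bounds in Propositions \ref{prop:ratio} and \ref{prop:slab} gives
\[
V_{u_{t_0}}(m)\le\frac{\eps}{4C_2}e^{-\beta m},\qquad\text{where }\eps=Ce^{-ct_0}\text{ and }\beta=\frac1{2\xi(t_0)} .
\]
The essential point is that $\eps/\beta\to0$ as $t_0\to\infty$. For a constant $B$ to be chosen, set
\[
\eps_t:=\eps e^{-\lambda(t-t_0)},\qquad\beta_t:=\beta-B\int_{t_0}^t\eps_s\,ds .
\]
If $t_0$ is large enough, then $\beta/2\le\beta_t\le\beta_*$ for all $t\ge t_0$. We claim that
\begin{equation}\label{eq:boot}
V_{u_t}(m)\le\eps_te^{-\beta_tm}\qquad\text{for all }t\ge t_0\text{ and }m\ge0 .
\end{equation}

Suppose that this holds on $[t_0,t]$. By \eqref{eq:HJ}, $u_t=P_{t-t_0}u_{t_0}+\int_{t_0}^tP_{t-s}\cQ(u_s)\,ds$. Lemmas \ref{lem:linear} and \ref{lem:nonlinear} then give, with a constant $C_3$ independent of $B$ and $t_0$,
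\begin{align*}
V_{u_t}(m)&\le\tfrac14\eps_te^{-\beta m}+C_3\,\eps_t\int_{t_0}^t\eps_s\Big(m+\frac2\beta\Big)e^{-\beta_sm}\,ds\\
&\le\eps_te^{-\beta_tm}\Big(\frac14+\frac{C_3}B+\frac{2C_3\eps}{\lambda\beta}\Big).
\end{align*}
Here we used $\frac{d}{ds}e^{-\beta_sm}=B\eps_sm\,e^{-\beta_sm}$. Choose $B=8C_3$, and then $t_0$ so large that the bracket is at most $1/2$.

For fixed $\Delta$, the bound \eqref{eq:front} implies $V_{u_t}(m)\le C_{\Delta,t}e^{-2m}$, locally uniformly in $t>0$. Hence $\sup_mV_{u_t}(m)e^{\beta_tm}/\eps_t$ is continuous in $t$. It starts below $1$, and we have just shown that there is no first time at which it equals $1$. This proves \eqref{eq:boot}. None of $t_0$, $\eps$ and $\beta$ depends on $\Delta$.
\end{proof}

\subsection{Proof That (a) Implies (b), (d) and (\ref{eq:uniform})}\label{sec:mainpf}

Let $h$ be the indicator of an event determined by the states in an interval $I$. By Proposition \ref{prop:ratio}, $\Lip(P_th)\le Ce^{-ct}$. By \eqref{eq:front}, the initial states at distance more than $Ct$ from $I$ change $P_th$ by at most $2e^{-t}$ in total. Hence $\rho(t)\le C(1+t)e^{-ct}$, which is (b). In particular there is a unique stationary distribution $\mu$, and it is translation invariant.

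By \eqref{eq:HJ},
\[
\partial_t\ell^j_t(x,y)=\sum_{w,i}r^w_i(x)\Big(e^{\nabla_{w,i}u_t(x,y^{0,j})}-e^{\nabla_{w,i}u_t(x,y)}\Big).
\]
For $t\ge t_0$, Proposition \ref{prop:quant} bounds the summand by $Ce^{-c(t+|w|)}$. If $m>2R$ and $|w|\le m/2$, it also bounds $\var_{0,m}$ of the summand by $Ce^{-c(t+m)}$. Therefore $\|\partial_t\ell^j_t\|_\infty\le Ce^{-ct}$ and $\var_{0,m}\partial_t\ell^j_t\le Ce^{-c(t+m)}$. The limit of $\ell^j_t$ is $\ell^j_\infty(y):=\log\big(\mu(y^{0,j}_\Delta)/\mu(y_\Delta)\big)$. Integrating in time, and using Proposition \ref{prop:slab} at $t_0$, we obtain
\begin{equation}\label{eq:limit}
\|\ell^j_t-\ell^j_\infty\|_\infty\le Ce^{-ct}\quad(t\ge t_0),\qquad\var_{0,m}\ell^j_\infty\le Ce^{-cm}.
\end{equation}

Thus $\mu(y_0\mid y_{\Delta\setminus\{0\}})=1/\sum_je^{\ell^j_\infty(y)}$ is bounded below, and its $\var_{0,m}$ is at most $Ce^{-cm}$, uniformly in $\Delta$. The conditional probability given a smaller set is an average of those given a larger one. So these functions converge uniformly to a kernel $\gamma$, with error at most $Ce^{-cm}$ once $\Delta$ contains $(-m,m)\cap\Z$. The conditional probability in \eqref{eq:uniform} is an average over $x$ of $1/\sum_je^{\ell^j_t(x,y)}$. Hence \eqref{eq:uniform} follows from \eqref{eq:limit}, after enlarging $C$ to cover $t<t_0$.

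It remains to construct the potential, which is done by the usual telescoping \cite{Koz74}. For $a\le b$, let $z$ agree with $y$ on $[a,b]$ and equal $0$ elsewhere. Put
\[
H_{a,b}(y):=-\lim_{\Delta\uparrow\Z}\log\frac{\mu(z_\Delta)}{\mu(0_\Delta)},\qquad
\Phi_{[a,b]}:=H_{a,b}-H_{a+1,b}-H_{a,b-1}+H_{a+1,b-1},
\]
with $H_{a,b}:=0$ if $a>b$. For $a<b$, the term $\Phi_{[a,b]}$ is the effect of the state at $b$ on a conditional log-odds at $a$. So $\|\Phi_{[a,b]}\|_\infty\le Ce^{-c(b-a)}$. The sum of $\Phi_I$ over the subintervals $I$ of $[a,b]$ is $H_{a,b}$. Hence the single-site kernel of $\Phi$ agrees with $\gamma$ on finitely supported configurations, and by continuity everywhere. Positive single-site kernels determine the Gibbs property \cite[Theorem 1.33]{Geo11}, so (d) holds. \qed

\section{Proofs of the Memory Loss Estimates}\label{sec:memory}

Throughout this section $n$ is a large integer,
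\[
J:=[-n,n],\qquad T:=2n^{0.01}\lceil n^{0.95}\rceil,\qquad\eta:=\exp(-n^{0.9}),
\]
and $\F$ is the $\sigma$-algebra generated by the updates outside $J$.

\subsection{A Local Coupling}\label{sec:coupling}

Condition (a) says that an initial discrepancy cannot be seen in any window of moderate size. We now show that it cannot be seen in the whole configuration, even when $\F$ is given.

\begin{lemma}\label{lem:coupling}
If $n$ is large and $x,x'$ differ only at the origin, then almost surely
\[
\big\|\PP_x(X(T)\in\cdot\mid\F)-\PP_{x'}(X(T)\in\cdot\mid\F)\big\|_{\rm TV}\le\eta .
\]
\end{lemma}

\begin{proof}
Fix the updates outside $J$. We couple the updates of two copies inside $J$ in stages. At each stage, given the past, the updates of each copy are Poisson, so each copy has the required conditional law. The copies use the same updates except where stated otherwise.

\medskip\noindent
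\textbf{Step 1: Replace a long discrepancy by two short ones.}
Suppose that the copies agree off an interval $I$ of $m$ sites, where $m$ is at least a large constant $m_*$. Put $s:=m^{0.01}$ and $w:=\lceil m^{0.02}\rceil$. Let $I'$ and $I''$ be $I$ enlarged on each side by $w$ and by $2w$ sites. Run the $I'$-system for time $s$ from each of the two configurations. The resulting laws on $I$ differ by at most $m\rho(s)+Ce^{-w}$, which is small by condition (a). We can therefore couple the updates in $I'$ so that the two outcomes agree on $I$ with probability at least $3/4$.

With probability at least $1/2$, this happens and, in both copies, the fronts issuing inward and outward from the ends of $I'$ all travel less than $w-R$. Given the configurations, this event depends only on the updates in $I''$. When it occurs, the copies agree at time $s$ off $I''\setminus I$, which consists of two intervals of $2w$ sites.

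\medskip\noindent
\textbf{Step 2: An attempt to remove the discrepancy.}
Start with an interval of $m_0\le2n$ sites. Apply Step 1 to it, then to both of the resulting intervals, and so on. Generation $i$ consists of $2^i$ intervals of a common length $m_i$, and $m_{i+1}\le m_i^{1/32}$. The enlarged intervals within a generation are disjoint. Indeed, siblings in generation $i$ are $m_{i-1}$ apart, while all of their descendants lie within $2m_{i+1}$ of them. So the couplings in one generation can be carried out independently, and all succeed with probability at least $2^{-2^i}$. If one fails, we use common updates for the rest of the attempt.

Stop at the first $k$ with $m_k<m_*$. Then $32^{k-1}\le\log m_0$, so $2^k\le C(\log n)^{1/5}$. Suppose that during the next unit of time, every site within distance $R$ of the remaining intervals is updated, and only by resets. The copies then coincide, and this has probability at least $e^{-C2^k}$. The whole attempt thus succeeds with probability at least
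\[
\exp\big(-C(\log n)^{1/5}\big)\ge n^{-0.01}.
\]
It involves only sites within $5n^{0.02}$ of the initial interval. We extend its duration to exactly $2n^{0.01}$ using common updates.

\medskip\noindent
\textbf{Step 3: Repeat.}
Make $\lceil n^{0.95}\rceil$ attempts, beginning with the interval $[-n/2,n/2]$. After a failure, enlarge the interval on each side by $5n^{0.02}$, and then by the distance that the front issuing from the enlarged interval traveled during the attempt. The new interval contains all discrepancies. After a success, use common updates. The deterministic enlargements total $O(n^{0.97})$, and $T=O(n^{0.96})$. By \eqref{eq:front}, all the intervals stay inside $[-3n/4,3n/4]$ except with probability $e^{-n}$, and we abandon the construction if one does not. The probability that the copies differ at time $T$ is at most $e^{-n}+\exp(-n^{0.94})\le\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ratio}}\label{sec:ratiopf}

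Let $f:=P_th$ and $a:=\Lip(\log f)$. By Corollary \ref{cor:cut}(i), $a\le K$ for $t\ge1$. It therefore suffices to find one $n$ such that
\begin{equation}\label{eq:half}
\Lip(\log P_Tf)\le a/2\qquad\text{whenever }t\ge\sqrt{5n}.
\end{equation}
By translation invariance, we need only compare initial states $x,x'$ that differ at the origin.

Let $J_k:=[-2^kn,2^kn]$. Let $A_k$ be the event that one of the fronts issuing from $J_k$ travels more than $2^kn-R$ by time $T$. It is determined by the updates in $J_{k+1}\setminus J_k$. Since $T=o(n)$, the bound \eqref{eq:front} gives $\PP(A_k)\le\exp(-30K2^kn)$ for large $n$. Off $A_k$, the configuration $X(T)$ outside $J_{k+1}$ does not depend on the initial states or updates in $J_k$. Put $O_k:=\osc_{J_{k+1}}\log f$. Then $O_k\le5\cdot2^kna$, and $O_0\le Cn^{0.85}$ by Lemma \ref{lem:flat}.

Let $k^*$ be the first $k\ge0$ for which $A_k$ fails. It is $\F$-measurable. Given $\F$, all possible values of $f(X(T))$, from either initial state, lie within a factor $\exp(O_{k^*})$ of each other. Lemma \ref{lem:coupling} and the inequality $e^O-1\le Oe^O$ thus give
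\begin{equation}\label{eq:ratio1}
|P_Tf(x')-P_Tf(x)|\le\eta\sum_{k\ge0}O_ke^{O_k}\,\E_x\big[f(X(T));\,k^*=k\big].
\end{equation}
For $k\ge1$, the event $\{k^*=k\}$ is contained in $A_{k-1}\setminus A_k$. Condition on the updates outside $J_k$, which determine $A_k$ and are independent of $A_{k-1}$. This yields
\[
\E_x\big[f(X(T));\,k^*=k\big]\le e^{O_k}\,\PP(A_{k-1})\,P_Tf(x).
\]
Substituting in \eqref{eq:ratio1}, we obtain
\[
\Big|\frac{P_Tf(x')}{P_Tf(x)}-1\Big|\le5na\,e^{-n^{0.9}}\Big(e^{Cn^{0.85}}+\sum_{k\ge1}2^ke^{-5K2^kn}\Big).
\]
For large $n$ this is at most $a/2$. As $x$ and $x'$ can be interchanged, \eqref{eq:half} follows. \qed

\subsection{Proof of Lemma \ref{lem:linear}}\label{sec:linearpf}

Put $\beta_*:=1/n$. Let $(x,y)$ and $(x',y')$ agree on $(-m,m)$. We must bound
\[
\nabla_{0,j}P_Tf(x,y)-\nabla_{0,j}P_Tf(x',y').
\]
Run the four copies with common updates, so that this quantity is the expectation of a signed sum $\Xi$ of four values of $f$. Let $\sigma$ be the larger distance traveled by time $T$ by the two fronts issuing from $J$. Let $\sigma'$ be the same quantity for the two fronts issuing inward from the complement of $(-m,m)$. Put $J^*:=[-n-\sigma,n+\sigma]$ and $m':=m-n-\sigma-\sigma'$. Off $J^*$, each copy at time $T$ is $\F$-measurable and unaffected by the initial state at the origin.

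The event $\{m'>R\}$, and the value of $m'$ on it, are $\F$-measurable. On this event the copies started from $x$ and $x'$ agree at all sites $w$ with $|w|<m-\sigma'$. Given $\F$, the difference of their values of $f$ is therefore a function of their common configuration on $J^*$, with oscillation at most $|J^*|V_f(m')$. The same function appears for the other two copies. By Lemma \ref{lem:coupling}, $|\E[\Xi\mid\F]|\le\eta|J^*|V_f(m')$.

On $\{m'\le R\}$, we apply Lemma \ref{lem:coupling} to the two gradients separately, and get $|\E[\Xi\mid\F]|\le2\eta|J^*|V_f(0)$. Combining the two cases with the assumption on $\omega$,
\[
V_{P_Tf}(m)\le2\eta\,\omega(m)\,\E\big[|J^*|\,e^{(n+R+\sigma+\sigma')/n}\big]\le C\eta n\,\omega(m),
\]
where we used \eqref{eq:front} and $T\le n$. Fix $n$ so large that $C\eta n\le1/2$. For times less than $T$, the same argument applies with $\eta$ replaced by $1$. The lemma follows by iteration. \qed

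\appendix

\section{Proof That (c) Implies (a)}\label{ap:converse}

Let $\mu$ be stationary, and Gibbs for a short-range potential. We use two known results.

First, the function $\sum_{\min A=0}\Phi_A$ has summable variations. By the Ruelle operator theorem \cite{Wal75}, there is a sequence $\delta_k\to0$ such that
\[
|\mu(E\cap F)-\mu(E)\mu(F)|\le\delta_k\,\mu(E)\mu(F)
\]
whenever $E$ and $F$ are determined by opposite half-lines separated by $k$ sites. For large $k$, the same then holds, with $C\delta_k$ in place of $\delta_k$, for the Gibbs distribution in any interval with any boundary condition.

Second, if a probability measure satisfies this inequality with a small constant $\delta$ for all $E\in\F_1$ and $F\in\F_2$, then by \cite[Proposition 2.1]{Ces01},
\[
(1-C\delta)\Ent(f)\le\E\Ent(f\mid\F_1)+\E\Ent(f\mid\F_2).
\]

Let $S(n)$ be the least constant such that $\Ent(f)\le S(n)\sum_v\E\Ent_v(f)$ for the Gibbs distributions in all intervals of at most $n$ sites, where $\Ent_v$ is the entropy conditional on the other sites. Cover an interval of $n$ sites by two intervals whose overlap has $\lfloor\sqrt n\rfloor$ sites and lies in the middle third. Apply the last display, and average over $\lfloor\sqrt n/4\rfloor$ disjoint choices of the overlap. This gives $S(n)\le(1+o(1))S(\lceil2n/3\rceil)$, and hence $S(n)=n^{o(1)}$.

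The marginal $\mu_\Lambda$ on an interval $\Lambda$ of $n$ sites has a density bounded above and below with respect to these Gibbs distributions. It therefore satisfies
\[
\Ent(f)\le n^{o(1)}\sum_{v,j}\mu_\Lambda\big((\nabla_{v,j}\sqrt f)^2\big).
\]
Stationarity of $\mu$ implies that $\mu_\Lambda$ is stationary for the chain on $\X^\Lambda$ with the averaged rates $\mu(r^v_j\mid x_\Lambda)$. These rates are at least $1/\kappa$, so this chain satisfies a logarithmic Sobolev inequality with constant $n^{o(1)}$. Its relative entropy with respect to $\mu_\Lambda$ at time $t$ is then at most $Cn\exp(-t/n^{o(1)})$ from any initial state. This implication does not require reversibility \cite{DS96}.

The averaged rates equal the original ones except at the $R$ sites nearest each end of $\Lambda$. Fix $k\ge2$, and let $I$ be an interval. If $|I|\le t^k$, let $\Lambda$ be $I$ enlarged by $\lceil t^2\rceil$ sites on each side. By Pinsker's inequality and \eqref{eq:front}, the total variation distance in the definition of $\rho(t)$ is at most $\exp(-t^{1-o(1)})$. If $|I|>t^k$, this distance divided by $|I|$ is at most $t^{-k}$. Thus $\rho(t)\le t^{-k}$ for large $t$, which proves (a). \qed

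\section{Stationary Distributions Share a Quasilocal Kernel}\label{ap:common}

The following lemma is a version of a theorem of K\"unsch \cite{Kun84}; see also \cite{JK22}. We include a proof because we assume no modulus of continuity.

\begin{lemma}\label{lem:common}
Under Assumption \ref{as:rates}, let $\mu$ and $\nu$ be stationary distributions. If $\mu$ is quasilocal with kernel $\gamma$ and $\nu$ is translation invariant, then $\nu$ is quasilocal with kernel $\gamma$.
\end{lemma}

\begin{proof}
For an interval $\Lambda$, the marginals $\mu_\Lambda$ and $\nu_\Lambda$ are stationary for the irreducible chains with rates $r^\mu:=\mu(r^v_j\mid x_\Lambda)$ and $r^\nu:=\nu(r^v_j\mid x_\Lambda)$. Let $f:=\nu_\Lambda/\mu_\Lambda$ and $a_{v,j}:=\nabla_{v,j}\log f$. Test the stationarity of $\mu_\Lambda$ against $f$, and that of $\nu_\Lambda$ against $\log f$. Subtracting the two identities gives
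\[
\sum_{v,j}\nu\big(r^\mu(e^{a_{v,j}}-1)-r^\nu a_{v,j}\big)=0 .
\]
Each summand is at least $-C$, since the rates lie in $[1/\kappa,\kappa]$. At all but $2R$ sites we have $r^\mu=r^\nu$, and the summand is at least $\nu(\psi(a_{v,j}))/\kappa$. Hence the middle third of a long interval $\Lambda$ contains a site $v$ with $\sum_j\nu(\psi(a_{v,j}))\le C/|\Lambda|$.

At this site, the difference $\nu(y_v\mid y_{\Lambda\setminus\{v\}})-\mu(y_v\mid y_{\Lambda\setminus\{v\}})$ tends to zero in $\nu$-probability as $|\Lambda|\to\infty$. The second term is uniformly close to $\gamma(y_{v+\cdot})$. Translating $v$ to the origin and applying the martingale convergence theorem, we conclude that $\nu(y_0\mid y_{\Z\setminus\{0\}})=\gamma(y)$ a.s.
\end{proof}

\end{document}
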